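\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\death}{\operatorname{death}}
\newcommand{\eps}{\varepsilon}

\title{Deletion in Delaunay Triangulations without Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shelling removes a vertex from a $d$-dimensional Delaunay triangulation in
$O(f\log f)$ time, where $f$ counts the simplices destroyed and created. We show
that this is not optimal in any fixed dimension. We give a deterministic
algorithm which runs in $O(f\sqrt{\log f}\,(\log\log f)^2)$ time in dimension
three and in $O(f\log^{2/3}f)$ time in every fixed dimension, for arbitrary real
coordinates in general position.

The same method lowers the cost per facet of Seidel's convex hull algorithm.
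Whether deletion is possible in linear time for $d\ge3$ remains open.
\end{abstract}

\section{Introduction}

Once a new point has been located in a Delaunay triangulation, its insertion
takes time proportional to the number of simplices that change. Deletion undoes
the same changes, yet beyond the plane the known output-sensitive bound is larger
by a logarithmic factor. This factor pays for a priority queue, which sorts the
new simplices although their order is no part of the answer. The subject of this
paper is how to avoid that sort.

\paragraph{Definition and notations}
The dimension $d\ge3$ is fixed. We are given the Delaunay triangulation
$\mathcal{DT}(\mathcal S)$ of a set of sites in $\R^d$, with its adjacencies, and
a vertex $p$. We want $\mathcal{DT}(\mathcal S\setminus\{p\})$. Let $Q$ be the set
of neighbors of $p$, let $k=|Q|$, and let $f$ be the number of simplices destroyed
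plus the number created. The point at infinity is treated as a site, which changes
$f$ by at most a constant factor. We have $k=O(f)$ and $f\le k^{d+1}$, so
$\log k=\Theta(\log f)$.

We work on the real RAM, with arithmetic operations and comparisons but no
rounding of real numbers. The sites are in general position, in the sense given in
Section~\ref{polytope}.

\paragraph{Previous related work}
In the plane, linear time is achieved by Chew \cite{Chew} with randomization and
by Aggarwal et al.\ \cite{AGSS} without it. In higher dimensions, Devillers
\cite{Dev} obtains $O(f\log f)$ by filling the hole ear by ear, in the order of
Seidel's shelling algorithm \cite{Sei}. To our knowledge this is still the best
published bound in terms of $f$, even for $d=3$. Buchin et al.\ \cite{BDMSS} give
a randomized algorithm for $d=3$ whose expected time is governed by the number of
tetrahedra in conflict with $p$ that appear in a randomized incremental
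construction of $\mathcal{DT}(Q)$. This is linear on well behaved inputs, but it
counts intermediate tetrahedra and is not a bound in terms of $f$.

Our scheduling is borrowed from recent work on shortest paths. Duan et al.\
\cite{DMMSY} replace Dijkstra's queue by several levels of unsorted blocks. Duan,
Mao, Shu and Yin \cite{DMSY}, following \cite{DLX}, run bounded local searches,
keep one queue entry per connected group of vertices, and charge the reinsertion
of a group to one of its edges. We use all of these ideas. The additional
difficulty here is that the graph is itself being computed. An edge relaxed too
early gives a distance which can be corrected later, whereas ears filled too early
may give many simplices which do not belong to the answer.

\paragraph{Overview}
Our algorithm never fills an ear early. It certifies that certain small parts of
the boundary of the hole cannot influence their surroundings for some time, and
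fills their ears \emph{late}. This is in the spirit of conservative distributed
simulation \cite{CM}. Our certificate is a halfspace emptiness test, whose cost
does not depend on the number of ears postponed.

\begin{theorem}\label{main}
A vertex can be deleted from a $d$-dimensional Delaunay triangulation,
deterministically, in time $O(f\log^{2/3}f)$. With range searching structures the
time is $O(f\varphi_d(f))$, where
\[
\varphi_3(f)=\sqrt{\log f}\,(\log\log f)^2,\qquad
\varphi_d(f)=(\log f)^{\frac{2m}{3m+1}+\eps}\quad(d\ge4),
\]
$m=\lfloor d/2\rfloor$, and $\eps>0$ is any constant.
\end{theorem}

The exponent $2m/(3m+1)$ is $4/7$ in dimensions four and five, and is always less
than $2/3$. The theorem also holds for deleting a vertex of a simplicial polytope
in $\R^{d+1}$, or of a regular triangulation without redundant sites.

Section~\ref{geometry} contains the geometry, Section~\ref{algo} the algorithm,
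and Section~\ref{analysis} its analysis. Section~\ref{hull} extends the result to
convex hulls.

\section{Filling ears late}\label{geometry}

\subsection{Delaunay and convex polytopes}\label{polytope}

Suppose first that $p$ is not on the convex hull of $\mathcal S$. Let
\[
P=\{(x,t)\in\R^d\times\R:\ 0\le t\le |x-q|^2-|x-p|^2\ \text{ for all }q\in Q\}.
\]
This is a convex polytope. Its \emph{base} $P_0=P\cap\{t=0\}$ is the Voronoi cell
of $p$, whose vertices correspond to the destroyed simplices. A vertex $(x,t)$
with $t>0$ corresponds to a new simplex: $x$ is its circumcenter, and $-t$ is the
power of $p$ with respect to its circumsphere.

In general, the lifted sites and the point at infinity are, up to a projective
map, the vertices of a simplicial polytope in $\R^{d+1}$. When a vertex $p$ of
such a polytope is deleted, the new facets are the facets of
$\operatorname{conv}Q$ visible from $p$. The case $k=d+1$ is trivial. Otherwise we
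put the origin inside $\operatorname{conv}Q$, set $t(y)=\langle p,y\rangle-1$, and
take $P=\{y:t(y)\ge0,\ \langle q,y\rangle\le1\text{ for all }q\in Q\}$.

In both cases we must compute the vertices and edges of $P$, given the following.

\begin{quote}\em
$P$ is a bounded simple polytope in $\R^{d+1}$ with $f$ vertices. It is the
intersection of $\{t\ge0\}$ with $k$ halfspaces, each of which defines a facet of
$P_0$. The graph of $P_0$ is known, each vertex being labelled by its $d$
halfspaces.
\end{quote}

We call $t$ the \emph{time}. General position means that $P$ is simple, and that
two different sets of $d+1$ bounding hyperplanes never meet at the same positive
time. As usual, this can be simulated by symbolic perturbation \cite{EM}. The
maximum $t_{\max}$ of $t$ on $P$ is found in $O(k)$ time by linear programming
\cite{Meg}.

\subsection{Shelling}

We sweep $P$ by increasing time. A vertex with $t>0$ is an \emph{event}. An edge
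not in $P_0$ is a \emph{ray}; it is born at its lower end and dies at its upper
end. We write $H(x)$ for the $d$ halfspaces whose boundaries contain the ray $x$,
and $H(v)$ for the $d+1$ halfspaces of the event $v$. Extend $x$ upward to a
half-line, and let $\cut(x,h)$ be the time at which this half-line leaves the
halfspace $h$, or $\infty$ if it never does. Then
\begin{equation}\label{death}
\death(x)=\min_h\cut(x,h).
\end{equation}

The \emph{front} at time $\tau$ consists of the rays born at or before $\tau$
which die after $\tau$. Two rays of the front form a \emph{link} if they lie on a
common $2$-face of $P$. This defines a $d$-regular graph, which at time $0$ is the
graph of $P_0$. In the triangulation, the rays are the facets of the current hole
and the links are its potential ears.

For a link $xy$, let $h_x$ and $h_y$ be the unique elements of
$H(x)\setminus H(y)$ and $H(y)\setminus H(x)$. The \emph{key} of the link is
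$\cut(x,h_y)=\cut(y,h_x)$. It is the time at which the two rays would meet if they
converge upward, and $\infty$ otherwise.

\begin{lemma}\label{local}
\begin{enumerate}
\item[(a)] Both rays of a link die no later than its key.
\item[(b)] An event $v$ kills at least two rays. Any two of them, $x$ and $y$,
form a link of key $t(v)$, and $H(v)=H(x)\cup H(y)$. No other link has key $t(v)$.
\item[(c)] The rays born at $v$ are pairwise linked, and their other neighbors are
exactly the surviving neighbors of the rays killed. Given a link of key $t(v)$,
the front is updated across $v$ in constant time.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{death}. If $d$ of the $d+1$ edges at $v$ went upward,
then $v$ would be the lowest point of the facet which they span. This is
impossible, since every facet meets $P_0$. Any two edges at $v$ span a $2$-face.
This gives the links between rays killed and the links between rays born. By
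general position, a link of key $t(v)$ has $H(x)\cup H(y)=H(v)$, so both of its
rays end at $v$.

The edges at $v$ are labelled by the $d$-subsets of $H(v)$. Those killed are found
among the neighbors of one of them, and the others are born. On the $2$-face
spanned by a ray killed and a ray born, the second replaces the first, and the ray
on the opposite side is unchanged. This proves (c).
\end{proof}

In particular, the whole sweep has $O(f)$ rays and $O(f)$ links. The ear queue
algorithm \cite{Dev} repeatedly executes the event given by a link of least key.

\subsection{Capsules}

Let $C$ be a connected set of rays of the front, and put
$H(C)=\bigcup_{x\in C}H(x)$. The \emph{rim} $\partial C$ is the set of rays outside
$C$ which are linked to $C$. We say that $C$ is \emph{closed until $B$} if
\[
\cut(y,h)>B\qquad\text{for all }y\in\partial C\text{ and }h\in H(C).
\]
The \emph{descendants} of $C$ are initially the rays of $C$. Whenever an event
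kills descendants, they are replaced by the rays born at that event.

\begin{lemma}\label{capsule}
Let $C$ be closed until $B$. Let $v$ be a later event with $t(v)\le B$, such that
no ray of $\partial C$ dies before $t(v)$. If $v$ kills a descendant of $C$, then
it kills only descendants, and $H(v)\subseteq H(C)$. Until time $B$ or the first
death in $\partial C$, the descendants are connected and have rim $\partial C$.
\end{lemma}

\begin{proof}
Assume inductively that just before $v$ the descendants are connected, have rim
$\partial C$, and use only halfspaces of $H(C)$. Suppose that $v$ kills a
descendant $x$, and let $y$ be any other ray which it kills. Then $y$ is linked to
$x$, and $\cut(y,h_x)=t(v)\le B$ with $h_x\in H(C)$. So $y\notin\partial C$, and
$y$ is a descendant. Such a $y$ exists by Lemma~\ref{local}(b), hence
$H(v)=H(x)\cup H(y)\subseteq H(C)$. Lemma~\ref{local}(c) completes the induction.
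\end{proof}

We may therefore \emph{seal} $C$, that is, stop updating it. A sealed set is a
\emph{capsule} with \emph{horizon} $B$. It can be \emph{opened} at any time
$\tau\le B$ before which no ray of $\partial C$ has died. To open it, we run the
ear queue algorithm on the links between descendants, until the least key exceeds
$\tau$. This is correct: by Lemma~\ref{local}(a) none of these keys precedes the
next event killing a descendant, and if that event occurs by time $\tau$, then by
Lemmas~\ref{local}(b) and~\ref{capsule} its time is one of these keys.

If $|C|<r$, there are fewer than $(dr)^{d+1}$ such events. Opening thus costs
$O(\log r)$ per ray of $C$ and per event executed. The descendants at time $\tau$
are said to be \emph{released}.

\section{The algorithm}\label{algo}

We may assume that $k$ exceeds a suitable constant. Fix an integer $r$ with
$2\le r\le\sqrt{\log k}$, logarithms being binary, and put
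\[
\mu=2^{\lceil (d+1)(\log k)/r\rceil},\qquad M_i=\mu^{i+1}\quad(0\le i\le r).
\]
Then $f\le\mu^r$, $\log\mu=O((\log k)/r)$ and $\mu\ge2^{\sqrt{\log k}}$.

The plan is to refine time in $r$ levels. On entering a time interval, we search
around the rays known to die in it. If a search stays small, it yields a capsule,
which needs no place in the queue. If it becomes large, then about $r$ rays can
share one entry of the queue.

\subsection{Groups}

The algorithm has a clock $\tau$. It stores the front at time $\tau$, except that
each capsule is stored as it was when sealed. The descendants of the capsules are
\emph{hidden}, and the other rays of the front are \emph{visible}. It also keeps a
heap of \emph{alarms}, each set for a certain time. Every capsule is attached to an
alarm set for its horizon.

The visible rays are partitioned into \emph{groups} of at most $dr$ rays. A ray
which dies is removed from its group. When a capsule $C$ is opened, the surviving
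rays of $C$ form one group, and every other released ray forms a group by itself.
A group is either filed or parked.

\begin{itemize}
\item To \emph{file} a group, we split it into connected components, each of which
becomes a filed group $g$. The \emph{date} of $g$ is the least key of a link $xy$
with $x\in g$ and $y$ visible, or $\infty$ if there is no such link. We record this
link as the \emph{witness} of $g$. If the date is at most $t_{\max}$, an entry for
$g$ is inserted in the queue. Date and witness are not updated afterwards.
\item To \emph{park} a group, we attach it to an alarm and cancel its entry, if it
has one. A cancelled entry stays in the queue. The other entries are called
\emph{live}.
\end{itemize}

A ray will leave a filed group only by dying. Hence different filed groups have
different witness rays $x$. By general position, at most $d+1$ live entries have
the same date.

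\subsection{The queue}

The queue is a sequence of \emph{blocks}, stored in a balanced tree. Each block has
a \emph{bound} and a \emph{level} in $\{0,\dots,r\}$, both nondecreasing along the
sequence. The last bound is $t_{\max}$. A live entry belongs to the first block
whose bound is at least its date. Blocks of level $0$ are heaps, and the others are
unsorted lists. After each insertion we apply two rules, in which cancelled entries
are counted too.

\begin{description}
\item[Split.] A block of level $i$ with more than $M_i$ entries is halved by linear
time selection. The median date $b$ is the bound of the first half, and all live
entries of date $b$ are put in that half.
\item[Merge.] If there are more than $\mu^2$ blocks of level $i<r$, we concatenate
the last ones, taking just enough of them to get at least $M_{i+1}/3$ entries. The
result has level $i+1$ and keeps the last of their bounds.
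\end{description}

A block of level $i$ made by either rule has between $M_i/3$ and $2M_i/3$ entries.
Entries are removed only from the first block. Thus every other block of level $i$
has at least $M_i/3$ entries, and a merge involves at most $\mu$ blocks.

\subsection{Expanding a block}

When the first block $X$ has level $i\ge1$, we perform an \emph{expansion of level
$i$}. Its \emph{horizon} is the bound $B$ of $X$. It sets a new alarm for time $B$,
which receives all the groups it parks and all the capsules it seals.

The expansion \emph{marks} some visible rays. To mark $y$, we park its group if
that group is filed, and we remove $y$ from the group. We then open every capsule
whose rim contains $y$, and park the released groups. A \emph{cluster} is a
connected component of the set of rays marked or released so far in this expansion.
It is \emph{small} if it has fewer than $r$ rays, and \emph{large} otherwise.

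\medskip\noindent{\bf Algorithm} {\em Expand}$(X)$
\begin{enumerate}
\item Park the groups which have a live entry in $X$. Empty $X$ and lower its level
to $i-1$. The rays of these groups which have a link of key at most $B$ to a
visible ray are the \emph{seeds}. Mark them.
\item As long as possible, choose a small cluster $K$ and mark an unmarked ray $y$
such that
\begin{enumerate}
\item $y\in K$ and $y$ has a link of key at most $B$, or
\item $y\in\partial C$ and $\cut(y,h)\le B$, for some connected component $C$ of
the marked rays of $K$ and some $h\in H(C)$.
\end{enumerate}
\item In each small cluster, seal every component of marked rays, with horizon $B$.
\item Take the rays of each large cluster out of their groups. Divide the cluster
into connected groups of at most $dr$ rays, all but one having at least $r$ rays,
and file them. Erase the marks.
\end{enumerate}

The sets sealed in step 3 are closed until $B$, because rule 2(b) no longer
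applies. The division in step 4 takes linear time: in a rooted spanning tree, we
repeatedly detach a minimal subtree with at least $r$ rays. By \eqref{death},
\begin{equation}\label{doomed}
\text{every ray marked by an expansion dies no later than its horizon.}
\end{equation}

\subsection{Deletion in Delaunay}

\noindent{\bf Algorithm} {\em Delete}$(\mathcal{DT}(\mathcal S),p)$
\begin{enumerate}
\item Set $\tau=0$. Create one block, of level $r$ and bound $t_{\max}$. File each
ray of the initial front as a group by itself.
\item While there is a block, let $X$ be the first one. If its level is positive,
call {\em Expand}$(X)$. Otherwise let $T$ be the minimum of the bound of $X$, the
dates in $X$ and the times of the alarms, and apply the first possible case.
\begin{enumerate}
\item \emph{$X$ has a cancelled entry of date $T$.} Remove it.
\item \emph{$X$ has a live entry of date $T$, for a group $g$.} Remove it and set
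$\tau=T$. If both rays of its witness are still stored as visible rays, there is an
event at time $T$. In that case open the capsules whose rims contain a dying ray,
execute the event, and file the released groups and each ray born. In all cases,
file what is left of $g$.
\item \emph{An alarm has time $T$.} Remove it and set $\tau=T$. Open its remaining
capsules and file the released groups. File the groups parked at this alarm.
\item \emph{Otherwise} $X$ is empty and has bound $T$. Set $\tau=T$ and discard
$X$.
\end{enumerate}
\end{enumerate}

Every event executed, in case (b) or in an opening, creates a new simplex. Each ray
gives an adjacency, either between two new simplices or between a new simplex and
the outside of the hole.

\section{Analysis}\label{analysis}

\subsection{Correctness}

A link is \emph{covered} by one of its rays if that ray is in a filed group whose
date is at most the key, or in a parked group whose alarm is strictly earlier than
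the key.

\begin{lemma}\label{correct}
Between iterations of {\em Delete}, the following hold.
\begin{enumerate}
\item[(A)] The stored structure represents the front at time $\tau$. Every capsule
has horizon at least $\tau$, and all the rays of its rim are visible.
\item[(B)] Every link between two visible rays is covered.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements hold initially. The clock never passes an entry, an alarm or a
bound, and new dates exceed $\tau$, so $T\ge\tau$ in every iteration.

Consider an iteration in which $X$ has level $0$. Let $v$ be the first event after
$\tau$ which kills a visible ray, and suppose that $t(v)\le T$. All horizons are at
least $T$, and no ray of a rim dies before $v$. By Lemma~\ref{capsule}, $v$ kills
only visible rays. Two of them form a link of key $t(v)$, which is covered. No alarm
is earlier than $T$, so some filed group has date at most $t(v)$. Its entry lies in
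$X$, whence this date and $t(v)$ both equal $T$. Thus case (a) or (b) applies. In
case (b), by Lemma~\ref{local}(b), the witness of the chosen entry joins two rays
killed by $v$, and $v$ is executed.

Conversely, if both rays of a witness of key $T$ are visible, then they die by time
$T$, so such an event $v$ exists. Hence the algorithm executes exactly the events
which kill visible rays, each at its time. A capsule is opened no later than its
horizon or the first death in its rim. This preserves (A). Every link which appears
or becomes visible has a ray which is then filed, and filing a group covers all its
links to visible rays. This preserves (B).

Now consider an expansion. A ray is marked before it is sealed, and marking it opens
all adjacent capsules. Different components of marked rays are not adjacent. So (A)
is preserved.

For (B), take a link of key $\kappa$ whose rays are visible after the expansion. If
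one of them is in a large cluster, it has just been filed, and we are done. Assume
that neither is. Then neither is marked, since it would have been sealed.

Suppose $\kappa>B$. If one of the rays was released, it is parked at time $B$ and
covers the link. Otherwise the link was covered before, by a group which has either
kept its status or been parked at time $B$.

Suppose $\kappa\le B$. Neither ray was released, because of rule 2(a), so the link
was covered before by a ray $x$. If the group of $x$ had been filed, its entry would
have been in $X$, and $x$ would have been a seed. So that group was already parked,
and it remains at the same alarm.
\end{proof}

\subsection{Counting the operations}

Let $E$ be the total number of \emph{filings}, one for each filed group created. Let
$N$ be the total number of markings. The following argument applies to every initial
part of the execution.

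\begin{lemma}\label{count}
$E=O(f)$ and $N=O(rf)$.
\end{lemma}

\begin{proof}
\emph{One expansion.}
An expansion of level $i$ has at most $drM_i$ seeds. The rays released from a
capsule are connected and adjacent to the ray being marked, by Lemma~\ref{capsule}.
So they lie in one cluster, and every cluster contains a seed. Charge each marking
in step 2 to a seed of the small cluster $K$. The marking increases the number of
marked rays in the cluster of that seed, so a seed is charged fewer than $r$ times.
The expansion thus marks $O(r^2M_i)$ rays. Leaving aside the single rays born inside
capsules, it parks at most $M_i$ groups in step 1, and at most $d+1$ more for each
marking. These groups contain $O(r^3M_i)$ rays.

\smallskip\emph{Interrupted expansions.}
When an expansion $W$ of level $i$ and horizon $B$ lowers the level of $X$, this
empty block is the only one of level less than $i$. The \emph{period} of $W$ starts
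at that moment. It ends when no block of level less than $i$ is left, or when a
merge creates a block of level $i$, whichever comes first. In the second case $W$ is
\emph{interrupted}. Periods of the same level are disjoint, since throughout the
period the first block has level less than $i$.

At an interruption, level $i-1$ holds at least $\mu^2M_{i-1}/3=\mu M_i/3$ entries.
All of them were inserted during the period, because an entry never moves to a lower
level. Let $I$ be the sum of $M_i$ over all interrupted expansions. Summing over the
$r$ levels gives
\begin{equation}\label{I}
I\le 3rE/\mu.
\end{equation}

If $W$ is not interrupted, then throughout its period the last block of level less
than $i$ has bound $B$. That block is discarded only after the clock has reached $B$
and the alarm of $W$ has been handled. This has two consequences. First, every
expansion between $W$ and its alarm has horizon at most $B$. Second, by
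\eqref{doomed}, the rays marked by $W$ are dead before the next expansion of level
$i$. So a ray is marked by at most one uninterrupted expansion per level, and
\begin{equation}\label{N}
N=O(rf+r^2I).
\end{equation}

\smallskip\emph{Fresh filings.}
Call a filing at time $\tau$ \emph{fresh} if the group contains a ray $y$ which was
never filed before, or a ray $y$ which was once linked to a ray $x$ with
\[
\text{time of the previous filing of }y\ <\ \death(x)\ \le\ \tau.
\]
A ray accounts for at most one filing of the first kind, and an ordered link for at
most one of the second. So there are $O(f)$ fresh filings.

We use the following observation. Let $g_0$ be a connected set at the moment when it
was filed or sealed. Suppose that a subset $g\subseteq g_0$ is now filed, that no ray
of $g$ has been filed in between, and that all rays of $g_0\setminus g$ are dead. If
$g\ne g_0$, then every component of $g$ was linked to a ray of $g_0\setminus g$, so
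all the resulting filings are fresh. The same is true if $g=g_0$ is a capsule and a
ray of its rim has died.

We now list the filings. Those of initial rays, and of single rays born at an event
or inside a capsule, are fresh. The others are of four types.
\begin{enumerate}
\item \emph{The group $g$ in case (b).} It has lost rays only by death, and its
witness ray is dead by Lemma~\ref{local}(a). These filings are fresh.
\item \emph{The survivors of a capsule opened in case (b) or (c).} In case (b) a ray
of the rim has just died, so these filings are fresh. In case (c) no ray of the
sealed set survives, by \eqref{doomed}.
\item \emph{A group parked by an expansion $W$, filed at its alarm.} Interrupted
expansions account for $O(r^3I)$ such filings. Suppose that $W$ is not interrupted
and that the group is not empty. Step 4 of {\em Expand} takes either all or none of
the remaining rays of a group. So the group has lost rays only by death, or by
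marking in $W$ or in an expansion between $W$ and its alarm. All these rays are now
dead, by \eqref{doomed} and the first consequence above.

There are three reasons for which the group may have been parked. If its entry was in
the expanded block, its witness ray is now dead. If one of its rays was marked, that
ray is now dead. If it came from a capsule, the marked ray of the rim is now dead. In
each case the filings are fresh.
\item \emph{The pieces of large clusters.} A released ray was either marked when it
was sealed, or born inside the capsule. So the clusters of all expansions have total
size $O(N+f)$, and they give $O((N+f)/r)$ filings.
\end{enumerate}

Together with \eqref{I} and \eqref{N}, this gives
\[
E=O(f+N/r+r^3I)=O(f+r^3I)=O(f)+O(r^4/\mu)\,E.
\]
Since $r^4/\mu\le(\log k)^2/2^{\sqrt{\log k}}$ tends to zero, $E=O(f)$. Then
$r^2I=O(f)$, and $N=O(rf)$.
\end{proof}

\subsection{Closure computation}

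It remains to implement rule 2(b) of {\em Expand}. With each component of marked rays
in a small cluster, we keep a list of halfspaces and a list of neighboring rays. Each
marked ray contributes at most $d$ items to each list, repetitions being allowed, so
the lists have length $O(r)$. A marking unites the items of the new ray with those of
at most $d$ components. We then test $\cut(y,h)\le B$ for the pairs which come
together for the first time.

A ray for which a test succeeds is deleted from its list and put on a work list,
together with the cluster concerned. When its turn comes, it is marked, provided that
it is still unmarked and that this cluster is still small. Each item meets $O(r)$
others during the expansion, so direct testing costs $O(r)$ per marking.

To go faster, represent a ray $y$ by the point of its line at time $B+\eta$, where
$\eta>0$ is infinitesimal, and represent $h$ by its section at that time. Then
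$\cut(y,h)\le B$ exactly when this point of $\R^d$ lies outside this halfspace of
$\R^d$. Searching for the points outside a given halfspace is a halfspace range
query. By duality, so is searching for a halfspace which misses a given point, upper
and lower halfspaces being kept separately. We use two deterministic dynamic
structures on $n$ points.
\begin{itemize}
\item For $d=3$, Chan \cite{Chan} answers extreme point queries in $O(\log^2n)$ time,
with amortized time $O(\log^2n)$ per insertion and $O(\log^4n)$ per deletion.
\item For $m=\lfloor d/2\rfloor$ and $n\le s\le n^m$, Agarwal and Matou\v sek
\cite{AM95} report the points in a halfspace in time $O((n/s^{1/m})\log n)$ plus
their number, with amortized update time $O(s^{1+\eps}/n)$. With $s=n^{2m/(m+1)}$,
updates and emptiness queries cost $O(n^{(m-1)/(m+1)+\eps})$, after rescaling $\eps$.
\end{itemize}

When components are united, we keep the structures of the largest one and add the
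other items one by one. A ray is first tested against the stored halfspaces. A
halfspace is used to find and delete the stored rays which it cuts. Each item is added
$O(\log r)$ times, since its component at least doubles between additions, and it is
deleted at most once. We have proved the following.

\begin{lemma}\label{gamma}
Rule 2(b) can be implemented in amortized time $O(\gamma(r))$ per marking, with
$\gamma(r)=r$ for every $d$, with $\gamma(r)=\log^4r$ for $d=3$, and with
$\gamma(r)=r^{(m-1)/(m+1)+\eps}$ for $d\ge4$.
\end{lemma}

\subsection{Complexity}

Since $E=O(f)=O(\mu^r)$, there are $O(1)$ blocks of level $r$, and $O(r\mu^2)$ blocks
at any moment. A search in the sequence of blocks, or an operation on a heap of level
$0$, therefore costs $O(\log\mu)$.

A split at level $i$ costs $O(M_i)$ and is paid for by the $M_i/3$ insertions into
that block which precede it. There are $O(E/\mu)$ splits. Each block which disappears
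in a merge costs $O(\log\mu)$, and each entry passes from a heap to a list at most
once. Filing a group, and examining it when its entry is removed, take $O(r)$ further
time. The groups and the queue thus cost $O(E(r+\log\mu))$ in all.

The sum of the levels of the blocks is initially $r$. It increases by at most $r$ at a
split and by at most one at a merge, and it decreases by one at an expansion. There are
no more merges than splits. Hence there are $O(r+rE/\mu)$ expansions, and the heap of
alarms costs $O((r+rE/\mu)\log k)=O(f)$.

Each iteration of {\em Delete} performs an expansion or removes an entry, an alarm or a
block, so the algorithm terminates. At the end $\tau=t_{\max}$ and no alarm is left.
All capsules have been opened, and by Lemma~\ref{correct} all events have been
executed.

Opening the capsules costs $O((N+f)\log r)$. So does maintaining the clusters, if we
relabel the smaller part at each union and merely flag the rays of large clusters. Rule
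2(a) needs one test per released ray. By Lemmas~\ref{count} and~\ref{gamma}, the total
time is
\[
O\!\left(f\Bigl(\frac{\log k}{r}+r\,\gamma(r)\Bigr)\right).
\]
We take $r=\Theta(\log^{1/3}k)$ with direct testing,
$r=\Theta(\sqrt{\log k}/(\log\log k)^2)$ for $d=3$, and
$r=\Theta((\log k)^{(m+1)/(3m+1)})$ for $d\ge4$. This gives the three bounds of
Theorem~\ref{main}.\qed

\section{Convex hulls}\label{hull}

Seidel's algorithm \cite{Sei} computes the convex hull of $n$ points of $\R^{d+1}$ by
sweeping the polar polytope, after finding the lowest vertex of each of its facets by
linear programming. Matou\v sek \cite{Mat} solves these $n$ programs in total time
$O(n^{\beta+\eps})$, where $\beta=2-2/(\lceil d/2\rceil+1)$. A hull with $f$ facets is
thus computed in $O(n^{\beta+\eps}+f\log n)$ time. Our sweep improves the second term.

\begin{theorem}
For $d\ge3$, the convex hull of $n$ points in general position in $\R^{d+1}$ can be
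computed in time $O(n^{\beta+\eps}+f\varphi_d(n))$, where $f$ is its number of facets.
\end{theorem}

\begin{proof}
Let $P$ be the polar polytope with its lowest vertex cut off by $t\ge0$, and put $k=n$.
The facets need no longer meet $P_0$. Consequently there are up to $n$
\emph{exceptional} events, the lowest vertices of facets, each of which kills a single
ray. They are known in advance, and we put their times in the heap of alarms. By general
position none of these times is a key, and none equals $t_{\max}$.

At such a time, we locate the dying ray $x_0$ and open its capsule if it is hidden. We
then open the adjacent capsules, execute the event, and file the released groups and the
rays born, as in case (b). Lemma~\ref{capsule} remains true until the first exceptional
event which kills a descendant, and that is when the capsule is opened. So
Lemma~\ref{correct} still holds. The additional filings are fresh, since for each
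capsule opened, a ray of it or of its rim has died. So Lemma~\ref{count} still holds.

To locate $x_0$, we precompute a descending path $x_0,x_1,\dots$, where $x_{j+1}$ is a
ray which dies at the birth of $x_j$. We stop at the base, or after $(dr)^{d+1}$ steps.
Each step is a ray shooting query in $P$, and $n\log^{O(1)}n$ such queries take
$O(n^{\beta+\eps})$ time in all \cite{AM93}. The labels of these rays are stored in a
trie of constant depth and degree $O(n^{\eps/2})$. Whenever the sweep creates a ray, it
looks up the label in constant time and leaves a pointer there.

A capsule has fewer than $(dr)^{d+1}$ events, and they kill only descendants. So if $x_0$
is hidden, its path contains a ray of the sealed set. The first ray of the path created so
far is therefore either $x_0$ or a ray of the capsule which hides $x_0$. The additional
work during the sweep, including the terms previously absorbed by $k=O(f)$, is
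$O(f)+n\log^{O(1)}n$.
\end{proof}

\section{Conclusion}

In every fixed dimension, a Delaunay vertex can be deleted asymptotically faster than $f$
numbers can be sorted by comparisons. The lower bound in \cite{Dev} concerns the
production of ears in shelling order, an order which our algorithm does not compute. The
gain is asymptotic: we evaluate more geometric predicates than the ear queue does, and we
have not implemented the method.

The natural goal is $O(f)$ time, as in the plane. We have neither reached it nor ruled it
out, even for $d=3$. In our analysis the loss comes from the fact that a ray may be marked
again at each of the $r$ levels, because a capsule is taken apart as soon as its rim is
disturbed. Going further along this route would require reusing the closure computations
from one level to the next.

\end{document}
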